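\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mlemma}[theorem]{Main Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\W}{W^m_p(\R)}
\newcommand{\NW}{{\mathcal W}_{m,p}(f:E)}
\newcommand{\bx}{\hspace{10mm}$\Box$}

\title{\large\bf Sobolev functions on closed subsets of the real line:\\
a short proof of the variational criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Math Subject Classification} 46E35.
{\it Key Words and Phrases} Sobolev space, trace, divided difference, Lagrange polynomial.}}

\begin{abstract}
Shvartsman described the restrictions of $\W$, $1<p<\infty$, to an arbitrary closed set in terms of weighted sums of divided differences. We give a short self-contained proof of his theorem, with constants depending only on $m$. A finite set is cut at its long gaps, consecutive Lagrange polynomials are blended on each piece by one explicit formula, and weak compactness does the rest. No other extension theorem is used.
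\end{abstract}

\tableofcontents

\section{Introduction.}

The purpose of this note is to give a short proof of Shvartsman's trace theorem for Sobolev functions of one variable. Let $m\in\N$ and $p\in(1,\infty)$. The space $\W$ consists of the real functions $F\in C^{m-1}(\R)$ for which $F^{(m-1)}$ is locally absolutely continuous and
$$
\|F\|_{\W}=\sum_{k=0}^m\|F^{(k)}\|_{L_p(\R)}<\infty .
$$

\begin{problem}
{\em Let $f$ be a real function on a closed set $E\subset\R$. Decide from the values of $f$ whether it has an extension in $\W$, and find the order of magnitude of the {\it trace norm}
$$
\|f\|_{\W|_E}=\inf\{\|F\|_{\W}: F\in\W,\ F|_E=f\}.
$$}
\end{problem}

The answer involves the divided difference $\Delta^kf[y_0,\dots,y_k]$, that is, the coefficient of $x^k$ in the polynomial of degree at most $k$ which equals $f$ at $y_0,\dots,y_k$. For a nonempty finite set $X=\{x_0<\dots<x_n\}\subset E$ we agree that $x_i=+\infty$ for $i>n$, and put
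\begin{equation}\label{LAM}
\Lambda(X)=\left(\sum_{k=0}^m\,\sum_{i=0}^{n-k}
\min\{1,x_{i+m}-x_i\}\,\bigl|\Delta^kf[x_i,\dots,x_{i+k}]\bigr|^p\right)^{1/p}.
\end{equation}
Empty sums are zero, so this makes sense for every $n\ge0$. Let
$$
\NW=\sup\{\Lambda(X): X\subset E,\ m+1\le\#X<\infty\}.
$$

\begin{theorem}\label{MAIN}
{\em (Shvartsman \cite[Theorem 1.2]{S-long}, \cite{S-W})}
Let $m\in\N$, $p\in(1,\infty)$, and let $E\subset\R$ be a closed set with at least $m+1$ points. A function $f:E\to\R$ is the restriction of a function in $\W$ if and only if $\NW<\infty$. In that case
$$
\frac1{2m}\,\NW\le\|f\|_{\W|_E}\le C\,\NW,
$$
where $C$ depends only on $m$.
\end{theorem}

We turn to earlier work. The subject begins with Whitney's description \cite{W} of the traces of $C^m(\R)$. For the homogeneous space $L^m_p(\R)$, in which only $\|F^{(m)}\|_{L_p(\R)}$ is measured, the traces on sequences were found by Favard \cite{F} for $p=\infty$ and by de Boor \cite{B1} for $p<\infty$. Golomb \cite{G} reduced the homogeneous problem on an arbitrary set to its finite subsets. Luli \cite{L} constructed an extension operator for finite sets by pasting interpolating polynomials. For $\W$, Est\'evez \cite{E} treated bi-infinite sequences with bounded steps and $m\le2$, using different weights. For such sequences and every $m$ he also showed how to pass from $L^m_p$ to $W^m_p$.

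The proofs of Theorem \ref{MAIN} known to us are those in \cite{S-long,S-W}. They have two stages. The first is a trace criterion for $L^m_p(\R)$, proved in \cite{S-long,S-L} by Whitney's method; as noted there, it also follows from the theorems of de Boor and Golomb. In the second stage $f$ is extended by zero to auxiliary points far from $E$. One must then estimate the divided differences of the enlarged data, and the $L_p$-norm of the resulting extension. This takes a long series of lemmas comparing divided differences of different orders \cite[Section 5.2]{S-long}, \cite[Sections 3.2 and 4]{S-W}, whichever proof of the first stage is chosen.

The proof below replaces both stages by a direct construction, which rests on three observations.

\smallskip
(i) The divided differences in \eqref{LAM} with a given $i$ and $k<m$ are the Newton coefficients of one Lagrange polynomial $P_i$, and the one with $k=m$ determines $P_{i+1}-P_i$. If the gaps of $X$ are short, a blend of the $P_i$ therefore satisfies a single pointwise estimate for all derivatives of orders $0,\dots,m$.

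(ii) The weights in \eqref{LAM} may be small at the left end of $X$. This needs no further inequality for divided differences: the Sobolev inequality, applied to the blend itself, controls $P_0$.

(iii) Cutting $X$ at a long gap creates no new term in \eqref{LAM} and changes no weight. So no auxiliary points are needed.
\smallskip

The devices we use are known. Blending consecutive Lagrange polynomials goes back to Favard and de Boor \cite{F,B1,B2}. The product of a smooth step and a nodal polynomial is familiar from the construction of dual functionals for B-splines \cite{B3}, \cite[Section 4.6]{Sch}. Cutting off an interpolant in long gaps is suggested by Est\'evez \cite[remark after Theorem 1]{E}, and the passage to the limit over finite subsets is Golomb's idea. Our contribution is to show, through (i)--(iii), that these devices give Theorem \ref{MAIN} directly.

Section 2 contains the easy necessity part, by essentially the argument of \cite{S-long}. Section 3 proves the sufficiency. Section 4 records some by-products.

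\section{The variational criterion: necessity.}

Throughout, $C$ denotes positive constants which depend only on $m$ and may change from line to line. The length of an interval $I$ is $|I|$, and its indicator function is $\chi_I$. Given $X=\{x_0<\dots<x_n\}\subset E$, we write
$$
d_{i,k}=\Delta^kf[x_i,\dots,x_{i+k}],\qquad
T_i=[x_i,x_{i+m}),\qquad w_i=\min\{1,|T_i|\}.
$$
Thus $\Lambda(X)^p$ is the sum of the terms $w_i|d_{i,k}|^p$ with $k\le m$ and $i+k\le n$. Every point of $\R$ lies in at most $m$ of the intervals $T_i$.

\subsection{Three elementary facts.}

The first two facts are textbook properties of divided differences; see \cite[Ch.~4, \S7]{DL}.

\smallskip
$(\bigstar1)$ The Lagrange polynomial of $f$ on $\{x_i,\dots,x_{i+r}\}$ has the Newton form $\sum_{k=0}^r d_{i,k}\prod_{j=0}^{k-1}(x-x_{i+j})$. Moreover,
\begin{equation}\label{REC}
d_{i+1,m-1}-d_{i,m-1}=|T_i|\,d_{i,m}\qquad(i+m\le n).
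\end{equation}

$(\bigstar2)$ If $F\in C^k(\R)$ and $F=f$ on $X$, then $k!\,d_{i,k}=F^{(k)}(\xi)$ for some $\xi\in[x_i,x_{i+k}]$.

\smallskip
$(\bigstar3)$ If $g$ is locally absolutely continuous on $\R$, and $\xi$ is a point of an interval $I$ (bounded or not), then
$$
\min\{1,|I|\}^{1/p}\,|g(\xi)|\le\|g\|_{L_p(I)}+\|g'\|_{L_p(I)}.
$$
Indeed, choose an interval $J\subset I$ of length $\min\{1,|I|\}$ whose closure contains $\xi$. By H\"older's inequality, $|g(\xi)|\le|g(y)|+\|g'\|_{L_p(J)}$ for $y\in J$. Now take $L_p(J)$-norms in $y$.

\subsection{Proof of the necessity.}

Let $F\in\W$, $F|_E=f$, and let $X\subset E$ be finite. For $k<m$, facts $(\bigstar2)$ and $(\bigstar3)$ give
$$
w_i^{1/p}|d_{i,k}|\le\|F^{(k)}\|_{L_p(T_i)}+\|F^{(k+1)}\|_{L_p(T_i)}.
$$
For $k=m$, apply $(\bigstar2)$ to both terms on the left of \eqref{REC}. This gives
\begin{equation}\label{TOP}
|T_i|\,|d_{i,m}|\le\int_{T_i}|F^{(m)}(t)|\,dt,
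\end{equation}
so that $w_i^{1/p}|d_{i,m}|\le\|F^{(m)}\|_{L_p(T_i)}$ by H\"older's inequality. Take $\ell_p$-norms in $i$, use the bounded overlap of the $T_i$, and add over $k$. We get $\Lambda(X)\le2m\|F\|_{\W}$, which proves the necessity and the first inequality of Theorem \ref{MAIN}.\bx

\section{The variational criterion: sufficiency.}

Fix a function $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,1/3]$ and $\theta=1$ on $[2/3,\infty)$.

\subsection{The Main Lemma: finite sets with short gaps.}

\begin{mlemma}\label{ML}
Let $X=\{x_0<\dots<x_n\}\subset E$, $n\ge0$, and suppose that $x_{i+1}-x_i\le2$ for $0\le i<n$. Then there is $F\in C^\infty(\R)$, supported in $(x_0-1,x_n+1)$, such that $F=f$ on $X$ and $\|F\|_{\W}\le C\Lambda(X)$.
\end{mlemma}

{\it Proof.} {\it STEP 1: the building blocks.} Let $q=\max\{0,n-m+1\}$, the first index with $q+m>n$. Put
$$
I_i=[x_i,x_{i+m})\quad(0\le i<q),\qquad I_q=[x_q,x_n+1).
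$$
These intervals cover $[x_0,x_n+1)$, with multiplicity at most $m$ because $I_i\subset T_i$. Each has length at most $2m$. Since $w_i=\min\{1,|I_i|\}$ for $i<q$ and $w_q=1$,
\begin{equation}\label{LEN}
|I_i|\le2m\,w_i\qquad(0\le i\le q).
\end{equation}

For $0\le i\le q$, let $P_i$ be the Lagrange polynomial of $f$ on $X\cap I_i$, a set of at most $m$ consecutive points starting at $x_i$. Let
$$
D_i=\max\{|d_{i,k}|:0\le k\le\min\{m,n-i\}\}.
$$
The Newton form of $P_i$ shows that
\begin{equation}\label{P}
|P_i^{(l)}|\le CD_i\quad\text{on }I_i,\qquad 0\le l\le m.
\end{equation}

For $0\le i<q$, the polynomial $R_i=P_{i+1}-P_i$ has degree less than $m$ and vanishes at $x_{i+1},\dots,x_{i+m-1}$. Its coefficient of $x^{m-1}$ is given by \eqref{REC}. Hence
$$
R_i(x)=|I_i|\,d_{i,m}\prod_{j=1}^{m-1}(x-x_{i+j}).
$$
Put $\theta_i(x)=\theta\bigl((x-x_i)/|I_i|\bigr)$. On $I_i$ we have $|R_i^{(l)}|\le C|d_{i,m}|\,|I_i|^{m-l}$ and $|\theta_i^{(l)}|\le C|I_i|^{-l}$ for $0\le l\le m$. By the Leibniz rule,
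\begin{equation}\label{R}
|(\theta_iR_i)^{(l)}|\le C|d_{i,m}|\,|I_i|^{m-l}\le CD_i\quad\text{on }I_i,\qquad0\le l\le m.
\end{equation}
Also, $\theta_iR_i=0$ on $X\cap I_i$, since $\theta_i$ vanishes at $x_i$ and $R_i$ vanishes at the other points of this set.

\medskip
{\it STEP 2: the blend.} Define the smooth function
\begin{equation}\label{G}
G=P_0+\sum_{0\le i<q}\theta_iR_i.
\end{equation}
Fix $x\in[x_0,x_n+1)$, and let $j$ be the least index with $x\in I_j$. If $i<j$, then $x\ge x_{i+m}$, so $\theta_i=1$ near $x$. If $j<i<q$ and $x\notin I_i$, then $x<x_i$, so $\theta_i=0$ near $x$. The terms with $i<j$ telescope, and we obtain
\begin{equation}\label{LOC}
G=P_j+\sum_{i<q:\ x\in I_i}\theta_iR_i\qquad\text{in a neighborhood of }x.
\end{equation}
If $x\in X$, every term of the last sum vanishes at $x$, and $P_j(x)=f(x)$. Thus $G=f$ on $X$.

The sum in \eqref{LOC} has at most $m$ terms, so \eqref{P} and \eqref{R} give
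\begin{equation}\label{PT}
|G^{(l)}(x)|\le C\max\{D_i:x\in I_i\},\qquad0\le l\le m.
\end{equation}
Hence $|G^{(l)}|^p\le C^p\sum_iD_i^p\chi_{I_i}$ on $[x_0,x_n+1)$. Integrating and using \eqref{LEN}, we find that
\begin{equation}\label{INT}
\|G^{(l)}\|_{L_p[x_0,x_n+1]}\le C\left(\sum_{i=0}^qw_iD_i^p\right)^{1/p}\le C\Lambda(X),\qquad0\le l\le m.
\end{equation}

{\it STEP 3: the cutoff.} By $(\bigstar3)$ on $[x_0,x_0+1]$ and \eqref{INT}, we have $|G^{(l)}(x_0)|\le C\Lambda(X)$ for $l<m$. On $(-\infty,x_0]$ the function $G$ equals $P_0$, a polynomial of degree less than $m$. Taylor's formula at $x_0$ therefore gives $|G^{(l)}|\le C\Lambda(X)$ on $[x_0-1,x_0]$ for all $l\le m$. Together with \eqref{INT}, this yields
$$
\|G^{(l)}\|_{L_p[x_0-1,x_n+1]}\le C\Lambda(X),\qquad0\le l\le m.
$$
The function $\eta(x)=\theta(x-x_0+1)\,\theta(x_n+1-x)$ equals $1$ on $[x_0,x_n]$ and is supported in $(x_0-1,x_n+1)$. Its derivatives of orders $0,\dots,m$ are bounded by $C$. By the Leibniz rule, $F=\eta G$ has all the required properties.\bx

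\subsection{Arbitrary finite sets.}

\begin{proposition}\label{FIN}
For every nonempty finite set $X\subset E$ there is $F_X\in\W$ such that $F_X=f$ on $X$ and $\|F_X\|_{\W}\le C\Lambda(X)$.
\end{proposition}

{\it Proof.} Cut $X$ at every gap longer than $2$. This divides $X$ into blocks $Y$ of consecutive points, each satisfying the hypothesis of Main Lemma \ref{ML}.

Every divided difference in $\Lambda(Y)^p$ is one of the $d_{i,k}$ with $x_i\in Y$, and it has the same weight as in $\Lambda(X)^p$. This is clear if $x_{i+m}\in Y$. Otherwise its weight in $\Lambda(Y)^p$ is $1$ by our convention, and $w_i=1$ as well because $x_{i+m}-x_i>2$. Consequently,
$$
\sum_Y\Lambda(Y)^p\le\Lambda(X)^p.
$$

Let $F_Y$ be the function given by the Main Lemma for $Y$, and put $F_X=\sum_YF_Y$. The intervals $(\min Y-1,\max Y+1)$ are pairwise disjoint. Hence $F_X=f$ on $X$ and, for $0\le l\le m$,
$$
\|F_X^{(l)}\|^p_{L_p(\R)}=\sum_Y\|F_Y^{(l)}\|^p_{L_p(\R)}\le C^p\sum_Y\Lambda(Y)^p\le C^p\Lambda(X)^p.
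$$
This proves the proposition.\bx

\subsection{Proof of the sufficiency.}

Suppose that $\NW<\infty$. Let $B$ be the closed ball in $\W$ with center $0$ and radius $C\,\NW$, where $C$ is the constant of Proposition \ref{FIN}. Since $1<p<\infty$, the space $\W$ is reflexive, so $B$ is weakly compact. By $(\bigstar3)$, evaluation at a point is a continuous linear functional on $\W$. Hence the sets
$$
B_x=\{F\in B:F(x)=f(x)\},\qquad x\in E,
$$
are weakly closed. Any finitely many points of $E$ lie in a finite set $X\subset E$ with $\#X\ge m+1$, and $F_X$ belongs to $B_x$ for all $x\in X$. By compactness, some function $F$ belongs to all the sets $B_x$. Then $F|_E=f$ and $\|F\|_{\W}\le C\,\NW$.

This finishes the proof of Theorem \ref{MAIN}.\bx

\section{Further remarks.}

The following remarks are not needed for Theorem \ref{MAIN}.

\medskip
{\it (a) Linear extension operators.} The function $F_X$ depends linearly on $f$. On the family of finite sets $X\subset E$ with $\#X>m$, fix an ultrafilter which contains $\{X:x\in X\}$ for every $x\in E$. If $\NW<\infty$, the functions $F_X$ lie in $B$ and so have a weak limit $Tf\in B$ along this ultrafilter. The map $T$ is linear, $Tf=f$ on $E$, and $\|Tf\|_{\W}\le C\|f\|_{\W|_E}$ by Section 2.2. This recovers the statement about $\W$ in \cite[Theorem 1.10]{S-long}. Unlike the operator constructed there, $T$ is not explicit for infinite $E$. Our argument says nothing about the almost optimality of Whitney's own operator, which is a separate result of \cite{S-long,S-L}.

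\medskip
{\it (b) The case $p=\infty$.} In \cite{S-W} the theorem is also proved for $p=\infty$, with $\NW$ replaced by the supremum of $|\Delta^kf[S]|$ over all $k\le m$ and all $(k+1)$-point sets $S\subset E$. The same proof covers this case. The necessity follows from $(\bigstar2)$ and \eqref{TOP}. For the sufficiency, put $\Lambda(X)=\max|d_{i,k}|$, use \eqref{PT} in place of \eqref{INT}, and take maxima instead of sums over the blocks. By the Arzel\`a--Ascoli theorem, closed balls of $W^m_\infty(\R)$ are compact under locally uniform convergence, which replaces weak compactness in Section 3.3.

\end{document}
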